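\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{mainthm}{Main Theorem}[section]
\newtheorem{claim}[mainthm]{Claim}
\newtheorem{fact}[mainthm]{Fact}
\newtheorem{conclusion}[mainthm]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[mainthm]{Definition}
\newtheorem{context}[mainthm]{Context}
\newtheorem{hypothesis}[mainthm]{Hypothesis}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathbf A}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Case}[1]{\smallskip\noindent\underline{#1}:}
\newcommand{\Part}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak}
\title{The Arrow property for all menu sizes, without unanimity}
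\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a set of $n$ alternatives, some of whose subsets are designated as \emph{menus}. A choice function selects one member of each menu. Suppose that each of $r$ voters holds a choice function from a given class $\C$. A \emph{rule} computes society's choice from a menu out of the voters' choices from that menu, in such a way that society's choice function always lies in $\C$. Consider the class of functions which maximize a linear order on pairs, with $n\ge3$. Arrow \cite{Ar} proved that a rule respecting unanimity copies a fixed voter. Wilson \cite{Wi} proved that it suffices to assume that no outcome is excluded in advance, if we allow that voter's order to be reversed.

Kalai asked whether Arrow's conclusion holds for every class which is invariant under permutations of $X$ and is not \emph{full}, that is, omits some choice function. Shelah \cite{Sh} proved this when the menus are the $k$-element sets and $k$, $n-k$ are at least certain absolute constants (he indicates $7$). Polyakov and Shamolin \cite{PS} then settled every $k$; see also \cite{Po2}. In their theorem the only exceptions are parity classes of tournaments, for $k=2$ and $n\not\equiv2\pmod4$, and one class for $k=3$, $n=4$. These results treat one menu size at a time. They also treat \emph{supportive} rules, for which society always chooses an alternative chosen by some voter. (The definition in \cite[\S1]{Sh} asks only for unanimity, but the proof is carried out for supportive rules; see the beginning of \S5 there.)

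We remove both restrictions, and unanimity as well. The menus may have any set of sizes. The only assumption on the rule is Wilson's non-imposition: each member of each menu is society's choice for some profile. We prove that every such rule depends on a single voter if and only if the class is not full, is not a product over the menu sizes, and is not an affine space. The affine case occurs only for menus of size at most $4$. In particular, for $k\ge5$ and a non-full symmetric class on the $k$-element sets, \emph{every non-imposed rule is a dictatorship}. For choice functions on all subsets of $X$, we get an answer to the question in \cite[\S1]{Sh} of when a class has the Arrow property.

The bound $k\ge5$ is best possible, so the list in \cite{PS} does not survive the passage from supportive to unanimous rules. For example, let two voters choose from triples, and let society follow them when they agree and take the remaining alternative when they disagree. For every $n\ge4$ this rule preserves exactly one non-full symmetric class. For $k=4$ there are exceptions exactly when $n\ge6$. We do not enumerate the affine classes which involve menus of size $4$.

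For arbitrary domains, the roles of affine spaces and of supportiveness were brought out by Dokow and Holzman \cite{DH1,DH2}, and general algebraic criteria were given by Szegedy and Xu \cite{SX}. Filmus \cite{Fi} passes from unanimous to arbitrary rules under a hypothesis on the one-voter rules, which we do not have. In general, triviality of the unanimous rules does not imply triviality of the non-imposed ones \cite{KLP}; here it does because of the symmetry.

The use of clones, and of majority rules and semiprojections to fill up a class, comes from \cite{Sh} and was developed in \cite{Po1}. Claims \ref{semi} and \ref{maj} adapt those arguments. Other borrowed ideas are credited where they occur. The Main Theorem relies on three quoted results, due to Post, to Baker and Pixley, and to Szendrei.

\medskip\noindent\underline{Notation}:
1) $a,b,d,e$ are alternatives, $Y,Z$ are menus, and $c$ is a choice function.
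2) $\Per(X)$ and $\Alt(X)$ are the symmetric and alternating groups.
3) $ab$ abbreviates $\{a,b\}$, and $(ab)$ is a transposition.
4) $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise.

\section*{Annotated content}

\noindent\S1 Framework

[Definitions, the Main Theorem and its consequences.]

\smallskip\noindent\underline{Part A}: Unanimous rules.

\noindent\S2 Atoms and useful rules

[A unanimous rule which is not a monarchy yields a rule of one of four kinds, \ref{useful}.]

\noindent\S3 Getting $\C$ exceptional

[Each of the four kinds forces $\C$ to be full, to split, or to be affine.]

\smallskip\noindent\underline{Part B}: Onto rules.

\noindent\S4 Reduction to unanimous rules

\noindent\S5 Relabellings of large menus

\smallskip\noindent\underline{Part C}: The affine classes.

\noindent\S6 The case $k=3$

\noindent\S7 The case $k=4$

\noindent\S8 Infinite $X$

\section{Framework}

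\begin{context}
$X$ is finite (except in \S8), $n=|X|$, and $\emptyset\ne K\subseteq\{2,\dots,n\}$. The set of menus is $\PP=\{Y\subseteq X:|Y|\in K\}$. The menus of one size form a \emph{level}. The class $\C\subseteq\prod_{Y\in\PP}Y$ is nonempty and \emph{symmetric}: if $c\in\C$ and $\pi\in\Per(X)$ then $\pi c\in\C$, where $(\pi c)(\pi Y)=\pi(c(Y))$.
\end{context}

\begin{definition}
1) An $r$-place \emph{rule} is a family $f=\langle f_Y:Y\in\PP\rangle$ of functions $f_Y:Y^r\to Y$ such that, for all $c_1,\dots,c_r\in\C$, the function
\[f(c_1,\dots,c_r):Y\mapsto f_Y(c_1(Y),\dots,c_r(Y))\]
belongs to $\C$.

2) $f$ is \emph{unanimous} if always $f_Y(a,\dots,a)=a$. It is \emph{onto} (non-imposed) if every $f_Y$ is onto $Y$.

3) $f$ is a \emph{relabelled monarchy} if there are $i$ and $\sigma_Y\in\Per(Y)$ such that always $f_Y(\bar a)=\sigma_Y(a_i)$. It is a \emph{monarchy} (dictatorship) if moreover every $\sigma_Y$ is the identity.

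4) $\C$ has the \emph{Arrow property} if every unanimous rule is a monarchy.
\end{definition}

Rules are closed under composition. They are also closed under conjugation by $\pi\in\Per(X)$, given by $(\pi f)_{\pi Y}(\pi\bar a)=\pi f_Y(\bar a)$.

\begin{definition}
1) $\C$ is \emph{full} if $\C=\prod_{Y\in\PP}Y$.

2) $\C$ \emph{splits} if $\C=\C\rest\PP_1\times\C\rest\PP_2$ for some partition of $\PP$ into two nonempty unions of levels.

3) If $2\le|Y|\le4$, identify $Y$ with $\mathbb Z_2$, $\mathbb Z_3$ or $\mathbb Z_2^2$ and let $\aff_Y(x,y,z)=x-y+z$. This does not depend on the identification, since every permutation of these three groups is affine. $\C$ is \emph{affine} if $K\subseteq\{2,3,4\}$ and $\aff$ is a rule.

4) $\C$ is \emph{exceptional} if it is full, splits, or is affine.
\end{definition}

\begin{mainthm}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is not exceptional;
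\item[(b)] $\C$ has the Arrow property;
\item[(c)] every onto rule is a relabelled monarchy.
\end{enumerate}
If they hold, then in {\rm(c)} $\sigma_Y$ is the identity whenever $|Y|\ge5$.
\end{mainthm}

Clearly (c) implies (b). Also (b) implies (a). Indeed, if $\C$ is full, use the rule which gives $y$ on $(x,y,y)$ and the first vote on all other triples. If $\C$ splits, follow one voter on $\PP_1$ and another on $\PP_2$. If $\C$ is affine, use $\aff$. We prove (a)$\Rightarrow$(b) in Part A, (b)$\Rightarrow$(c) in \S4, and the last sentence in \S5.

\begin{conclusion}\label{concl}
1) If $K=\{k\}$, $k\ge5$ and $\C$ is not full, then every onto rule is a monarchy.

2) If $K=\{2,\dots,n\}$ and $n\ge3$, then $\C$ has the Arrow property iff it does not split.

3) Let $K=\{k\}$ and $2\le k<n$. Every non-full symmetric class has the Arrow property iff
\[k\ge5,\qquad\text{or }(k,n)=(4,5),\qquad\text{or }k=2\text{ and }n\equiv2\pmod4 .\]
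For $k=3$, exactly one non-full symmetric class fails to have it.
\end{conclusion}

\begin{proof}
1) is immediate from \ref{main}.

2) A full class splits. An affine class is a coset of a subgroup of the product of a $3$-group (level $3$) and a $2$-group (the other levels), so it splits too.

3) For $k\ge3$ use \ref{main}, \ref{three}, \ref{four} and \ref{five}. For $k=2$ unanimous rules are supportive, so this is the result of \cite{PS} quoted in \S0.
\end{proof}

We shall need three easy facts.

\begin{fact}\label{uniform}
If $c$ is uniformly distributed in $\C$, then each $c(Y)$ is uniformly distributed in $Y$.
\end{fact}

\begin{proof}
$\Per(Y)$ preserves $\C$ and is transitive on $Y$.
\end{proof}

\begin{fact}\label{shapes}
Let $R\subseteq S\times T$, where $|S|,|T|\ge2$. Suppose that each row of $R$ is a singleton or $T$, and each column is a singleton or $S$. Then $R$ is $S\times T$, or the graph of a bijection, or a \emph{cross}
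\[\operatorname{cr}(S,a;T,b)=\{(x,y)\in S\times T:x=a\text{ or }y=b\}.\]
\end{fact}

\begin{proof}
(Compare \cite[\S3]{Po1}.) If $R$ is not a bijection, we may assume that the row of some $a$ is $T$. If a second row is $T$, then all columns are $S$. Otherwise let $\{b\}$ be another row. The column of $b$ has two elements, so it is $S$, and $R$ is a cross.
\end{proof}

\begin{fact}\label{blocks}
Let $\sim$ be a $\Per(X)$-invariant equivalence relation on $\PP$. If $Y\sim Z$ and $Z\notin\{Y,X\setminus Y\}$, then the class of $Y$ is a union of levels.
\end{fact}

\begin{proof}
Some transposition fixes one of $Y,Z$ and moves the other. So the class contains two sets of equal size which differ by exchanging one element. By invariance any two such sets of that size are equivalent, so the class contains a whole level. Hence every permutation fixes the class.
\end{proof}

\Part{Part A: Unanimous rules}

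\section{Atoms and useful rules}

\begin{hypothesis}[for Part A]
$\F$ is the set of unanimous rules. An identity between rules is understood to hold on every menu.
\end{hypothesis}

\begin{definition}
1) A subset of a menu, or of a product of two (possibly equal) menus, is \emph{invariant} if it is closed under every $f\in\F$, acting coordinatewise.

2) An \emph{atom} of $Y$ is a minimal invariant subset of $Y$ with at least two elements. Atoms of different menus are regarded as different.

3) Two atoms are \emph{linked} if the graph of some bijection between them is invariant.
\end{definition}

Singletons are invariant. Invariant sets are closed under intersections, projections, relational composition, taking rows and columns, and conjugation. Being linked is a $\Per(X)$-invariant equivalence relation, and linked atoms satisfy the same identities.

\begin{claim}\label{atoms}
1) Either $Y$ is an atom, or the atoms of $Y$ are all its two-element subsets.

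2) Let $S,T$ be atoms, and let $R\subseteq S\times T$ be invariant with at least two elements in each projection. Then $R$ is $S\times T$, a bijection, or a cross.
\end{claim}

\begin{proof}
1) If $S\subsetneq Y$ is invariant and $|S|\ge2$, then each two-element subset of $Y$ is an intersection of conjugates of $S$.

2) By minimality the projections are $S$ and $T$, and \ref{shapes} applies.
\end{proof}

\begin{claim}\label{cross}
If $S,T$ are atoms and $\operatorname{cr}(S,a;T,b)$ is invariant, then $|S|=|T|=2$ and $S,T$ are linked.
\end{claim}

\begin{proof}
We use a relation on pointed atoms, modelled on the blockedness relation of binary aggregation \cite{DH1}. Write $(S_1,x)\to(S_2,y')$ if $\operatorname{cr}(S_1,x;S_2,y)$ is invariant for some $y\in S_2\setminus\{y'\}$. For $y\ne y'$, the composition of $\operatorname{cr}(S_1,x;S_2,y)$ and $\operatorname{cr}(S_2,y';S_3,z)$ is $\operatorname{cr}(S_1,x;S_3,z)$. So $\to$ is transitive. It is also preserved by $\Per(X)$. Hence $p\to\pi p$ implies $\pi p\to p$, by going round the finite orbit of $p$ under $\pi$.

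Fix $b'\in T\setminus\{b\}$, and let $p=(S,a)$ and $q=(T,b')$. Then $p\to q$. Reading the given cross backwards, we get an arrow from $(T,b)$ to a pointed atom on $S$. By \ref{atoms}(1), $\Per(X)$ is transitive on the pointed atoms of each level. So conjugating this arrow gives $q\to\pi p$ for some $\pi$. Now $p\to\pi p$, hence $\pi p\to p$, hence $q\to p$.

Thus $\operatorname{cr}(S,a';T,b')$ is invariant for some $a'\ne a$. Its intersection with the given cross is $\{(a,b'),(a',b)\}$. The projections of this invariant set must be $S$ and $T$.
\end{proof}

The next claim is a local-to-global argument of a standard kind; compare \cite{FV}.

\begin{claim}\label{glue}
Let $\Omega_1,\Omega_2$ be sets of atoms. Suppose that whenever $a,b\in S\in\Omega_1$ and $d,e\in T\in\Omega_2$, some $t\in\F$ satisfies $t(a,b,b)=a$ in $S$ and $t(d,d,e)=e$ in $T$. Then one $t\in\F$ satisfies all these equations. If the given rules can be chosen not to depend on the middle variable, then so can $t$.
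\end{claim}

\begin{proof}
First fix $d,e\in T$. Starting with the third projection, we keep $t(d,d,e)=e$ and add the equations $t(a,b,b)=a$ one at a time. For a new pair $a,b\in S$, let $b'=t(a,b,b)\in S$. Choose $s$ with $s(a,b',b')=a$ and $s(d,d,e)=e$, and replace $t$ by
\[s(x,t(x,y,y),t(x,y,z)).\]
The new equation holds, and the earlier ones persist by unanimity.

Next, starting with the first projection, we keep $t(x,y,y)=x$ on all of $\Omega_1$ and add the equations $t(d,d,e)=e$. For a new pair $d,e\in T$, let $d'=t(d,d,e)$. By the first step there is $s$ with $s(x,y,y)=x$ on $\Omega_1$ and $s(d',d',e)=e$. Replace $t$ by
\[s(t(x,y,z),t(y,y,z),z).\]
Both replacements preserve independence of $y$.
\end{proof}

\begin{definition}
Let $f\in\F$.

1) $f$ is a \emph{semiprojection} if it has $r\ge3$ places, is not a monarchy, and $f_Y(\bar a)=a_1$ whenever $\bar a$ has a repetition.

2) $f$ is a \emph{majority} rule if $f(x,y,y)=f(y,x,y)=f(y,y,x)=y$. It is a \emph{minority} rule if these three values are $x$. It is a \emph{Maltsev} rule if $f(x,y,y)=f(y,y,x)=x$.
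\end{definition}

\begin{claim}\label{useful}
Assume that $\C$ does not have the Arrow property, is not full and does not split. Then one of the following holds:
\begin{enumerate}
\item[$(\alpha)$] there is a semiprojection;
\item[$(\beta)$] there is a majority rule;
\item[$(\gamma)$] there is a minority rule;
\item[$(\delta)$] $K=\{k\}$ with $k\ge3$, every menu is an atom, and there is a Maltsev rule.
\end{enumerate}
\end{claim}

\begin{proof}
Let $S,T$ be unlinked atoms, with $a\ne b$ in $S$ and $d\ne e$ in $T$. The set of pairs $(t(a,b),t(d,e))$, for two-place $t\in\F$, is invariant and contains $(a,d)$ and $(b,e)$. By \ref{atoms}(2) and \ref{cross} it is $S\times T$, so it contains $(a,e)$. If instead $a=b$ or $d=e$, a projection gives the value $(a,e)$. So \ref{glue} yields:
\begin{enumerate}
\item[$(*)$] for each class $\Omega$ of linked atoms there is a two-place $f^\Omega\in\F$ which is the second projection on the atoms in $\Omega$, and the first projection on all other atoms.
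\end{enumerate}

\Case{Case 1} Some menu $Y$ has two unlinked atoms.

Its atoms are its pairs. By \ref{blocks}, applied to the pairs in $Y$, two distinct intersecting pairs are never linked. Choose distinct $a,b,d\in Y$. Let $\Omega$ be the class of the atom $ad$, let $f=f^\Omega$, and put
\[g(x,y,z)=f(x,f(z,f(y,x))).\]
If $f$ is either projection, this expression equals $x$. A triple with a repetition lies in an atom, so $g=x$ on all such triples. On the other hand $f_Y(b,a)=b$, $f_Y(d,b)=d$ and $f_Y(a,d)=d$, so $g_Y(a,b,d)=d$. Thus $(\alpha)$ holds.

\Case{Case 2} Not Case 1, but not all atoms are linked.

Being linked now defines an invariant equivalence relation on $\PP$ with at least two classes. By $(*)$, $\C$ is the product of its restrictions to these classes. As $\C$ does not split, no class is a union of levels. By \ref{blocks}, each class is $\{Y\}$ or $\{Y,X\setminus Y\}$. By symmetry the restriction of $\C$ to such a class is full. So $\C$ is full, a contradiction.

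\Case{Case 3} All atoms are linked and have size $k\ge3$.

Then every menu is an atom and $K=\{k\}$. Let $a\ne b$ in $Y$ and $d\ne e$ in $Z$. The invariant subset of $Y\times Z$ generated by $(a,d),(b,d),(b,e)$ is not a bijection, and by \ref{cross} it is not a cross. So it contains $(a,e)$. Hence \ref{glue} applies with all atoms on both sides, and $(\delta)$ holds.

\Case{Case 4} All atoms are linked and have size $2$.

Consider the clone induced by $\F$ on one atom. By Post \cite{Post}, a clone of idempotent operations on $\{0,1\}$ either consists of projections or contains $\wedge$, $\vee$, the majority or the minority operation. If ours contains $\wedge$ or $\vee$, then by conjugation it contains both, and hence the majority. All atoms satisfy the same identities, so a majority or minority on one atom gives $(\beta)$ or $(\gamma)$.

Otherwise each $f\in\F$ is one and the same projection on all atoms. Take $f\in\F$ which is not a monarchy and has the least number $r$ of places. We may assume that it is the first projection on atoms. Then $r\ge3$. Identifying two variables of $f$ gives a monarchy, and looking at an atom shows that this monarchy is $x_1$. So $(\alpha)$ holds.
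\end{proof}

\section{Getting $\C$ exceptional}

\begin{definition}
Let $\Q\subseteq\PP\setminus\{Y\}$.

1) The \emph{fibres} of $Y$ over $\Q$ are the sets $\{c'(Y):c'\in\C,\ c'\rest\Q=c\rest\Q\}$ for $c\in\C$.

2) $Y$ is \emph{free} over $\Q$ if all these fibres equal $Y$. It is \emph{determined} by $\Q$ if they are all singletons.

3) $\Q$ is \emph{critical} for $Y$ if it is minimal such that $Y$ is not free over it.
\end{definition}

By \ref{uniform}, critical sets are nonempty.

\begin{claim}\label{determined}
Suppose that $Y\ne Z$, $|Y|\ge3$, and $c(Y)=h(c(Z))$ for all $c\in\C$. Then $|Y|=|Z|=3$ and $h$ is a bijection.
\end{claim}

\begin{proof}
The map $h:Z\to Y$ is onto, and it commutes with every permutation which fixes the sets $Y$ and $Z$. A transposition inside $Y\setminus Z$ would therefore fix every value of $h$. So $|Y\setminus Z|\le1$, and $W=Y\cap Z$ has at least two elements.

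The points of $Z\setminus W$ are fixed by $\Per(W)$, so $h$ maps them outside $W$. Hence $h$ permutes $W$, and each point of $W$ has exactly one preimage. By \ref{uniform} all points of $Y$ have equally many preimages, so $h$ is a bijection. Thus $Y=W\cup\{y\}$, $Z=W\cup\{z\}$ and $h(z)=y$.

Suppose $|W|\ge3$. Since $h\rest W$ commutes with $\Per(W)$, it is the identity. By symmetry, whenever $Y',Y''$ in this level differ by one exchange and $c(Y')\in Y''$, we have $c(Y'')=c(Y')$. Take $c\in\C$ with $c(Z)=z$, so $c(Y)=y$. For $w\in W$, the value of $c$ at $(Y\cup Z)\setminus\{w\}$ is then both $y$ and $z$, a contradiction.
\end{proof}

\begin{claim}\label{criterion}
Let $k\in K$, $k\ge3$. Suppose that for every menu $Y$ of size $k$, each critical set for $Y$ is a singleton which determines $Y$. Then $\C$ is exceptional.
\end{claim}

\begin{proof}
By \ref{determined}, being equal or determining one another is an equivalence relation on level $k$, and it is equality unless $k=3$. Choose a set of representatives. Each representative is free over the other representatives together with all the other levels. So if there is another level, $\C$ splits. If there is none, $\C$ is defined by equations $c(Y)=h(c(Z))$, where the maps $h$ are bijections of three-element sets. Then $\C$ is full or affine.
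\end{proof}

\begin{claim}\label{semi}
If there is a semiprojection, then $\C$ is exceptional.
\end{claim}

\begin{proof}
Let $f$ be an $r$-place semiprojection. Choose a menu $Y_0$ and a one-to-one $\bar a\in Y_0^r$ with $f_{Y_0}(\bar a)=b\ne a_1$, and let $k=|Y_0|\ge r$.

We may assume $b=a_2$. If $b$ is some $a_j$, we interchange two variables. Otherwise some conjugate $f'$ of $f$ has $f'_{Y_0}(a_1,b,a_3,\dots,a_r)=a_2$, and we use the semiprojection $f'(x_1,f(\bar x),x_3,\dots,x_r)$.

Now let $Y$ be any menu of size $k$, and let $\Q$ be critical for $Y$.
\begin{enumerate}
\item[$(*)$] Suppose that $c_1,c_2,c_3\in\C$ take three values at $Y$, and at most two values at each menu of $\Q$. Then some $c\in\C$ has $c\rest\Q=c_1\rest\Q$ and $c(Y)=c_2(Y)$.
\end{enumerate}
Indeed, add $c_4,\dots,c_r\in\C$ so that all $r$ values at $Y$ are distinct, and apply a conjugate of $f$ which selects the second of these values.

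Suppose that $Z\ne Z'$ are in $\Q$. Let $c_1\in\C$ and $a\in Y\setminus\{c_1(Y)\}$. By minimality of $\Q$, there is $c_2\in\C$ which agrees with $c_1$ on $\Q\setminus\{Z\}$ and has $c_2(Y)=a$. Likewise there is $c_3\in\C$ which agrees with $c_1$ on $\Q\setminus\{Z'\}$ and has a third value at $Y$. By $(*)$, $a$ is in the fibre of $c_1$. So $Y$ is free over $\Q$, a contradiction.

Hence $\Q$ is a singleton. Suppose that some fibre has two elements. Applying $(*)$ with $c_1,c_3$ from this fibre shows that it equals $Y$. Applying $(*)$ with $c_2,c_3$ from this fibre then shows that every fibre equals $Y$, a contradiction. So $\Q$ determines $Y$, and \ref{criterion} applies.
\end{proof}

\begin{claim}\label{maj}
If there is a majority rule $m$, then $\C$ is exceptional.
\end{claim}

\begin{proof}
For distinct $a,b,d\in Y$, some majority rule has value $d$ at $(a,b,d)$. If $m_Y(a,b,d)\in\{a,b,d\}$, permute the variables and conjugate. If $m_Y(a,b,d)=e\notin\{a,b,d\}$, take a conjugate $m'$ with $m'_Y(a,b,e)=d$, and use $m'(x,y,m(x,y,z))$.

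It follows that a fibre of $Y$ over $\{Z\}$ with two elements $a,b$ contains every $d\in Y$. By \ref{shapes}, each $\C\rest\{Y,Z\}$ is full, a bijection, or a cross. A cross would give
\[1<\Pr[c(Y)=a]+\Pr[c(Z)=b]=1/|Y|+1/|Z|\le1\]
by \ref{uniform}, which is impossible. By \ref{determined}, bijections occur only between menus of equal size at most $3$.

By Baker and Pixley \cite{BP}, a subset of a finite product which is closed under coordinatewise majority operations consists of all tuples whose restrictions to pairs of coordinates occur in it. So $\C$ is the product of its levels, and each level is full or affine.
\end{proof}

\begin{claim}\label{min}
If there is a minority rule $m$, then $\C$ is exceptional.
\end{claim}

\begin{proof}
Minority rules are closed under conjugation and under permuting the variables.

First suppose that $m$ is the only one. Then for distinct $a,b,d\in Y$, the element $m_Y(a,b,d)$ is fixed by every permutation of $Y$ which preserves $\{a,b,d\}$. So $|Y|=4$ and it is the fourth element. Hence $K\subseteq\{2,4\}$ and $m=\aff$.

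Otherwise there is a minority rule $m'$ with $u=m_Y(a,b,d)\ne m'_Y(a,b,d)=v$ for some $a,b,d\in Y$. Some minority rule $m''$ has $m''_Y(a,u,v)\ne a$. This is automatic if $a\in\{u,v\}$. If $a,u,v$ are distinct and $m_Y(a,u,v)=a$, conjugate $m$ by $(au)$ and interchange its first two variables. Now $m''(x,m(x,y,z),m'(x,y,z))$ is a semiprojection, and \ref{semi} applies.
\end{proof}

\begin{claim}\label{maltsev}
If $(\delta)$ of \ref{useful} holds, then $\C$ is exceptional.
\end{claim}

\begin{proof}
Let $m$ be a Maltsev rule and let $\Q$ be critical for $Y$. The fibres of $Y$ over $\Q$ are invariant, so each is a singleton or $Y$. If one of them were $Y$, then using $m(c,c_2,c_3)$, with $c_2,c_3$ from that fibre and $c_2(Y)=c(Y)$, we would see that the fibre of every $c$ is $Y$. So $\Q$ determines $Y$. By \ref{criterion} we may assume that, for some such $Y$ and $\Q$, there are $Z\ne Z'$ in $\Q$. We claim:
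\begin{enumerate}
\item[$(*)$] if $t,t'\in\F$ agree on all triples of the forms $(x,y,y)$ and $(y,y,x)$, then $t=t'$.
\end{enumerate}
By conjugation it is enough to prove $t_Y=t'_Y$. Given $a,b,d\in Y$, minimality of $\Q$ gives $c_1,c_2,c_3\in\C$ with these values at $Y$, such that $c_1$ agrees with $c_2$ on $\Q\setminus\{Z\}$, and $c_3$ agrees with $c_2$ on $\Q\setminus\{Z'\}$. Then $t(c_1,c_2,c_3)$ and $t'(c_1,c_2,c_3)$ agree on $\Q$, hence at $Y$. This proves $(*)$.

By $(*)$, $m$ equals each of its conjugates, and
\[m(x,y,z)=m(z,y,x),\qquad m(m(x,y,z),z,y)=x .\]
Fix $a\ne b$ in a menu $Y$. By the last identity, $p(x)=m_Y(x,a,b)$ is a permutation of $Y$, and $p(a)=b$. Let $x\notin\{a,b\}$. The element $p(x)=m_Y(b,a,x)$ is fixed by $(xb)$, so $p(x)\notin\{x,b\}$. Also, $p$ commutes with the permutations which fix $a$ and $b$.

If $k\ge5$, this forces $p(x)=a$ for all such $x$, which is impossible. If $k=4$, it forces $p=(ab)(xx')$, where $Y=\{a,b,x,x'\}$. If $k=3$, it forces $p=(a\,b\,x)$. In the last two cases $p$ is the translation by $b-a$. So $m=\aff$.
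\end{proof}

Claims \ref{useful} and \ref{semi}--\ref{maltsev} prove (a)$\Rightarrow$(b) of the Main Theorem.

\Part{Part B: Onto rules}

\section{Reduction to unanimous rules}

All algebras in this section have a common signature.

\begin{definition}
A finite algebra with at least two elements is \emph{good} if it is simple, its basic operations are onto, and each of its elements is the value of a constant unary term operation.
\end{definition}

We quote the following theorem of Szendrei \cite{Sz}. \emph{A finite simple algebra whose basic operations are onto, and which has no proper subalgebra, is quasiprimal, or affine, or isomorphic to an algebra term equivalent to a matrix power of a unary algebra whose operations are permutations.}

A good algebra has no proper subalgebra. In the third case of the theorem, each coordinate of a term operation is a permutation applied to one coordinate of one argument, so no term operation is constant. In the first two cases there is a Maltsev term. Hence \emph{every good algebra has a Maltsev term}. We need one term which works for several good algebras at once.

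\begin{claim}\label{dichotomy}
Let $\A_1,\dots,\A_s,\A$ be good, with repetitions allowed. Let $R$ be a nonempty subalgebra of $\A_1\times\dots\times\A_s\times\A$, and let $B$ be its projection to the first $s$ coordinates. Then $R=B\times A$, or $R$ is the graph of a function $B\to A$.
\end{claim}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Write $R_b=\{a:(b,a)\in R\}$, and assume that some $R_b$ has two elements. Let $m$ be a Maltsev term for $\A$.

As in the usual proofs of Rosenberg's completeness theorem, consider the subalgebra $\rho_h=\bigcup_{b\in B}(R_b)^h$ of $\A^h$. The relation $\rho_2$ is reflexive and closed under $m$, so it is a congruence. It is not equality, so $\rho_2=A^2$. If $h\ge3$ and $\rho_{h-1}=A^{h-1}$, then $\rho_h$ contains all tuples with a repetition. Since
\[(a_1,a_2,a_3,\bar a)=m\bigl((a_1,a_1,a_3,\bar a),(a_1,a_1,a_1,\bar a),(a_1,a_2,a_1,\bar a)\bigr),\]
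we get $\rho_h=A^h$. Taking $h=|A|$, we see that $E=\{b\in B:R_b=A\}$ is nonempty. It is a subalgebra of $B$, because the basic operations are onto $A$. We have to show $E=B$.

Let $t(x_1,\dots,x_N)$ be obtained from the term $m(x,y,z)$ by giving each occurrence of a variable its own name. Then $t$ is onto in every good algebra. In $\A$ it remains onto when any one variable is fixed at any value $v$. To see this, use $m(v,v,z)=z$ if that variable came from $x$ or $y$, and $m(x,v,v)=x$ otherwise. Consequently:
\begin{enumerate}
\item[$(*)$] if $b_1,\dots,b_N\in B$ and all but at most one of them are in $E$, then $t(b_1,\dots,b_N)\in E$.
\end{enumerate}

Suppose $E\ne B$. Let $E_j,B_j$ be the projections to the first $j$ coordinates, and take the least $j$ with $E_j\ne B_j$. By the induction hypothesis, $B_j=B_{j-1}\times A_j$, while $E_j$ is the graph of a function on $B_{j-1}$.

As $t$ is not constant on $A_j$, there are $\bar a,\bar a'\in A_j^N$ which differ in only one place $i$ and have $t(\bar a)\ne t(\bar a')$. Since $E$ projects onto $A_j$, we can choose $e_l\in E$ with $j$-th coordinate $a_l$, for $l\le N$. Choose $b\in B$ which agrees with $e_i$ before $j$ and has $j$-th coordinate $a'_i$. By $(*)$, both
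\[t(e_1,\dots,e_N)\quad\text{and}\quad t(e_1,\dots,e_{i-1},b,e_{i+1},\dots,e_N)\]
are in $E$. They agree before $j$ and differ at $j$, a contradiction.
\end{proof}

\begin{claim}\label{common}
Finitely many good algebras have a common Maltsev term.
\end{claim}

\begin{proof}
Project a subalgebra of a finite product of good algebras to some of the coordinates. Applying \ref{dichotomy} one coordinate at a time shows that all nonempty fibres have the same size. We finish by the argument which derives permutability from uniformity; compare \cite{Mc}.

Let $\mathbf P$ be the product which has one factor $\A$ for each given algebra $\A$ and each $(a,b)\in A^2$. Let $\mathbf x,\mathbf y\in P$ have the values $a,b$ in that factor. Let $R$ be the subalgebra of $\mathbf P^2$ generated by $(\mathbf x,\mathbf y),(\mathbf y,\mathbf y),(\mathbf y,\mathbf x)$. The subalgebra
\[\{(p,p',q):(p,q)\in R\text{ and }(p',q)\in R\}\]
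has fibre $R_p\cap R_{p'}$ over $(p,p')$. Since $\mathbf y\in R_{\mathbf x}\cap R_{\mathbf y}$, the fibres over $(\mathbf x,\mathbf y)$ and $(\mathbf y,\mathbf y)$ are nonempty, so they have the same size. Thus $R_{\mathbf y}\subseteq R_{\mathbf x}$, and $(\mathbf x,\mathbf x)\in R$. A term which produces $(\mathbf x,\mathbf x)$ from the three generators is as required.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)} in \ref{main}]
Let $f$ be an onto rule. Make each menu $Y$ into an algebra whose basic operations are the $(\pi f)_Y$, for $\pi\in\Per(X)$. Every term defines a rule, and these rules are closed under conjugation. Call $Y$ \emph{collapsing} if some unary term is not one-to-one on $Y$.

Suppose that $Y$ is collapsing. By conjugation, any two points of $Y$ are identified by some unary term. Composing such terms gives a constant, and conjugating gives all constants. Let $\theta$ be a maximal proper congruence of $Y$. Its conjugates under $\Per(Y)$ are also maximal proper congruences. Their intersection is a $\Per(Y)$-invariant equivalence relation other than $Y^2$, so it is equality. Hence $Y$ embeds in a product of good algebras.

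If there are collapsing menus, then by \ref{common} some term $m$ is Maltsev on all of them. The rule $\sigma(x)=m(x,x,x)$ is the identity on the collapsing menus, and is a permutation of each other menu. Its inverse is a power of it, hence a rule. So $\sigma^{-1}\circ m$ is a unanimous rule which is Maltsev on some menu. This contradicts (b).

So no menu is collapsing, and $\sigma(x)=f(x,\dots,x)$ permutes every menu. The rule $\sigma^{-1}\circ f$ is unanimous, hence a monarchy.
\end{proof}

\section{Relabellings of large menus}

Let $N$ be the group of all one-place rules $\sigma=\langle\sigma_Y:Y\in\PP\rangle$ in which every $\sigma_Y$ is a permutation. The next claim completes the proof of the Main Theorem.

\begin{claim}
If $\sigma_Y\ne\mathrm{id}$ for some $\sigma\in N$ and some $Y$ with $k=|Y|\ge5$, then $\C$ is full or splits.
\end{claim}

\begin{proof}
For a menu $Z$, let $N_Z$ be the image and $L_Z$ the kernel of the projection $N\to\Per(Z)$. By conjugation $N_Z$ is normal in $\Per(Z)$, so $N_Y\supseteq\Alt(Y)$. For $Z\ne Y$, the image of $L_Z$ in $N_Y$ is normal. So it is trivial or contains $\Alt(Y)$.

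Suppose that it is trivial for some $Z\ne Y$. Then the non-solvable group $N_Y$ is a quotient of $N_Z$. This forces $|Z|=k$ and $L_Z=L_Y$. If $\tau$ is a transposition inside $Y\setminus Z$, then each $\sigma\in N$ agrees with its conjugate by $\tau$ at $Z$, hence also at $Y$. So $\tau$ centralizes $N_Y$, which is impossible. Therefore $|Y\setminus Z|=1$, and by \ref{blocks} all menus of size $k$ have the same kernel.

It follows that $\Per(X)$ acts by automorphisms on $N/L_Y\cong N_Y$. The subgroup $\Per(Y)$ acts faithfully, so the kernel of the action does not contain $\Alt(X)$ and is trivial. But $n>k\ge5$, so $|\operatorname{Aut}(N_Y)|\le2\,k!<n!$, a contradiction.

Thus for each $Z\ne Y$ the image of $L_Z$ contains $\Alt(Y)$. The $L_Z$ are normal in $N$ and $\Alt(Y)$ is perfect. Taking iterated commutators, we see that the image of $\bigcap_{Z\ne Y}L_Z$ contains $\Alt(Y)$. So $Y$ is free over all the other menus. By symmetry the same holds for every menu of size $k$.
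\end{proof}

\Part{Part C: The affine classes}

\section{The case $k=3$}

For $K=\{3\}$ or $K=\{4\}$, the choice functions form an affine space over $\mathbb F_3$ or $\mathbb F_2$ respectively, and the affine classes are its symmetric affine subspaces. Such a class is determined by the space $U$ of affine functions of $c$ which vanish on it. This space is closed under $\Per(X)$ and contains no nonzero constant. A system of affine equations $F_i=0$ is solvable iff no linear combination of the $F_i$ is a nonzero constant.

In this section $K=\{3\}$, $n\ge4$, and we compute in $\mathbb F_3$. Put
\begin{gather*}
\ell(a,b,d)=[c(\{a,b,d\})=a]-[c(\{a,b,d\})=b],\qquad
\psi(a,b)=\sum_{x\notin ab}\ell(a,b,x),\\
\Psi(a,b,d)=\psi(a,b)+\psi(b,d)+\psi(d,a),
\end{gather*}
and $\psi(a,a)=0$. These are affine functions of $c$, and
\begin{equation}\label{e3}
\ell(b,a,d)=-\ell(a,b,d),\qquad \ell(b,d,a)=\ell(a,b,d)-1,\qquad
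\sum_b\psi(a,b)=-\tbinom{n-1}2 .
\end{equation}
Up to a constant, each affine function is $\sum_{\{a,b,d\}}\lambda(a,b,d)\ell(a,b,d)$ for a unique alternating $\lambda$. For antisymmetric $g$, the function $\psi_g=\sum_{ab}g(a,b)\psi(a,b)$ has
\[\lambda(a,b,d)=\delta g(a,b,d):=g(a,b)+g(b,d)+g(d,a).\]

\begin{claim}\label{three}
There is exactly one non-full affine symmetric class. It is defined by the equations $\Psi(a,b,d)=0$, for all distinct $a,b,d$.
\end{claim}

\begin{proof}
\Case{Existence} Let $U_0$ be the span of the functions $\Psi(a,b,d)$. It is nonzero because $n\ge4$. Each member of $U_0$ is $\psi_g$ for some $g$ with $\sum_bg(a,b)=0$ for all $a$. Suppose that this function is constant. Then $\delta g=0$, so $g(a,b)=u(a)-u(b)$ for some $u$. With $s=\sum_au(a)$, we get $n\,u(a)=s$ for all $a$, and $\psi_g=-\binom{n-1}2s$ by \eqref{e3}. If $3\mid n$ then $s=0$, and otherwise $3\mid\binom{n-1}2$. So the constant is $0$, and the system is solvable.

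\Case{Uniqueness} Let $U$ belong to a non-full affine symmetric class. Let $0\ne F\in U$, with coefficients $\lambda$. For distinct $a,b,d,e$, let $V$ be the Klein four-group on these points, and put
\[\kappa=(1-(ab))\sum_{v\in V}v,\qquad H=\sum_{v\in V}\ell(va,vb,vd).\]
Modulo constants, $\kappa$ annihilates the terms of $F$ whose triple is not inside $\{a,b,d,e\}$. So $\kappa F$ is a constant plus $2\mu H$, where $\mu=\sum_{v\in V}\lambda(va,vb,vd)$. By \eqref{e3}, the cycle $(a\,b\,d)$ sends $H$ to $H-4$. As $U$ contains no nonzero constant, $\mu=0$. This says that
\[\lambda(a,b,d)=\lambda(a,b,e)+\lambda(b,d,e)+\lambda(d,a,e).\]
Fixing $e$, we get $\lambda=\delta g$ for some $g$. So $F=\psi_g+\gamma$ with $\gamma$ constant.

Choose $a,b,d$ with $\delta g(a,b,d)\ne0$. The alternating sum of the images of $F$ under $\Per(\{a,b,d\})$ is $2\,\delta g(a,b,d)\Psi(a,b,d)$. Hence $U_0\subseteq U$.

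It remains to show that $F$ is congruent to a constant modulo $U_0$, for that constant lies in $U$ and so is $0$. For any $e$ we have $\psi(a,b)\equiv\psi(a,e)-\psi(b,e)$. Therefore
\[F\equiv\gamma+\sum_aw(a)\psi(a,e),\qquad\text{where }w(a)=\sum_bg(a,b).\]
If $w$ is constant, we are done by \eqref{e3}. If $w(a)\ne w(b)$, take $e\notin ab$. Then $(1-(ab))F\equiv(w(a)-w(b))\psi(a,b)$, so all the functions $\psi(x,y)$ lie in $U$. By \eqref{e3} this gives $3\nmid n$. But $\sum_{d\notin ab}\Psi(a,b,d)=n\,\psi(a,b)$, so all the $\psi(x,y)$ lie in $U_0$, and $F\equiv\gamma$.
\end{proof}

The two-voter rule described in \S0 is $\aff(x,y,x)=-x-y$, and a nonempty class is closed under it iff it is affine. For $X=\mathbb Z_5$, the class in \ref{three} contains the function which chooses the midpoint of each triple.

\section{The case $k=4$}

Here $K=\{4\}$ and we compute in $\mathbb F_2$. For a pair $P\subseteq Y$, the function $[c(Y)\in P]$ is affine. For distinct $a,b,z$ put
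\[\phi(ab)=\sum_{Y\supseteq ab}[c(Y)\in ab],\qquad
\chi(ab,z)=\sum_{Y\supseteq\{a,b,z\}}[c(Y)\in ab].\]
Counting the contribution of each menu gives
\begin{gather}
\chi(ab,z)+\chi(bz,a)+\chi(za,b)=0,\qquad \sum_{z\notin ab}\chi(ab,z)=0,\label{e4a}\\
\sum_{e\notin ad}\chi(de,a)=\phi(ad)+\tbinom{n-2}2,\qquad \sum_{b\ne a}\phi(ab)=\tbinom{n-1}3.\label{e4b}
\end{gather}

\begin{claim}\label{four}
For every $n\ge6$ there is a non-full affine symmetric class.
\end{claim}

\begin{proof}
Consider two symmetric systems of affine equations, in which the letters denote distinct points:
\begin{enumerate}
\item[(I)] $\phi(ab)+\phi(bd)+\phi(de)+\phi(ea)=0$;
\item[(II)] $\Phi(a,b,d;z)=\Phi(a,b,d;z')$, where $\Phi(a,b,d;z)=\chi(ab,z)+\chi(bd,z)+\chi(da,z)$.
\end{enumerate}
Neither holds for every $c$. Indeed, with $x,x'$ new points, the menu $\{a,b,x,x'\}$ occurs exactly once in (I), and the menu $\{a,b,z,x\}$ occurs exactly once in (II). So it suffices to solve one of the two systems.

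\Case{Step 1} (I) is solvable if $n\equiv0$ or $3\pmod4$.

A sum of left sides of (I) has the form
\[\sum_{P\in G}\phi(P)=\sum_Y\deg_{G\rest Y}(c(Y)),\]
where $G$ is a graph with even degrees and an even number of edges. Suppose that it is constant. Then within each $4$-set all degrees have the same parity. So the number of edges in a triple has the same parity $\eta$ for all triples. Hence $[ab\in G]=\eta+u(a)+u(b)$ for some $u$. With $s=\sum_au(a)$, the conditions on degrees and edges read
\[(n-1)\eta+n\,u(a)+s=0,\qquad \tbinom n2\eta+(n-1)s=0 .\]
If $n\equiv0\pmod4$, then $s=\eta=0$, and by \eqref{e4b} the constant is $s\binom{n-1}3=0$. If $n\equiv3\pmod4$, then $\eta=0$ and $u$ is constant, so $G$ is empty.

\Case{Step 2} If $n$ is even, then for every $c$ there is $c'$ with
\begin{equation}\label{e4c}
\chi_{c'}(ab,d)=\phi_c(ad)+\phi_c(bd)\quad\text{for all distinct }a,b,d.
\end{equation}
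In particular $\Phi$ vanishes at $c'$, so (II) is solvable.

For $Y=\{a,b,d,e\}$ let
\[\alpha(ab|de)=\chi_c(ab,d)+\chi_c(ab,e)+\chi_c(de,a)+\chi_c(de,b).\]
By \eqref{e4a}, the values of $\alpha$ on the three partitions of $Y$ into pairs add up to $0$. So there is a unique $c'(Y)\in Y$ such that
\[[c'(Y)\in P]=[c(Y)\in P]+\alpha(P|Y\setminus P)\quad\text{for all pairs }P\subseteq Y.\]
By \eqref{e4a} and \eqref{e4b},
\begin{align*}
\sum_{e\notin\{a,b,d\}}\alpha(ab|de)
&=(n-3)\chi_c(ab,d)+\chi_c(ab,d)+\phi_c(ad)+\chi_c(db,a)+\phi_c(bd)+\chi_c(da,b)\\
&=(n-1)\chi_c(ab,d)+\phi_c(ad)+\phi_c(bd).
\end{align*}
Adding $\chi_c(ab,d)$ gives \eqref{e4c}.

\Case{Step 3} (II) is solvable if $n\equiv1\pmod4$.

Fix $o\in X$ and let $X'=X\setminus\{o\}$. On $X'$, take a solution $c$ of (I) by Step 1, and then $c'$ by Step 2. By (I), the right side of \eqref{e4c} does not depend on $d$; call it $g(ab)$. Extend $c'$ by choosing $o$ from every menu which contains $o$. For distinct $a,b,d,z\in X'$ we now have
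\[\chi(ab,z)=g(ab),\qquad\chi(ab,o)=0,\qquad\chi(ao,z)=n-3=0.\]
Hence $\Phi(a,b,d;z)=\Phi(a,b,d;o)=0$ and $\Phi(a,b,o;z)=g(ab)$. So (II) holds.
\end{proof}

\begin{claim}\label{five}
For $n=5$, every affine symmetric class is full.
\end{claim}

\begin{proof}
Write $Y_x=X\setminus\{x\}$, and suppose that $U$ contains a non-constant function $F=\sum_xF_x(c(Y_x))$, with each $F_x$ affine. For a pair $pq\subseteq Y_x$ let $\lambda_x(pq)=F_x(p)+F_x(q)$. The function $\lambda_x$ takes equal values on complementary pairs of $Y_x$, and sums to $0$ on triangles.

Suppose that $\lambda_x(P)$ never depends on $x\notin P$. Then disjoint pairs have equal values. The disjointness graph on pairs is connected, so all values are equal, hence $0$, and $F$ is constant. So we may write $X=\{a,b,d,e,o\}$ with $\lambda_a(de)\ne\lambda_b(de)$. Let
\[G_1=[c(Y_a)\in de]+[c(Y_b)\in de],\qquad G_2=[c(Y_d)\in ab]+[c(Y_e)\in ab].\]
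Then
\[(1+(ab))(1+(de))F=G_1+\bigl(\lambda_d(ab)+\lambda_e(ab)\bigr)G_2 .\]
As $G_2$ is a conjugate of $G_1$, in either case $U$ contains
\[G_1+G_2=\phi(ad)+\phi(db)+\phi(be)+\phi(ea).\]
Hence $U$ contains the sum of $\phi$ over any $4$-cycle. Modulo $2$, the complete graph on $X$ is the sum of the six triangles through $o$. These can be matched in pairs with a common edge, so it is a sum of three $4$-cycles. Thus $U$ contains $\sum_P\phi(P)=3\cdot5=1$, a contradiction.
\end{proof}

\section{Infinite $X$}

On an infinite set the affine exceptions disappear.

\begin{conclusion}
Let $X$ be infinite and $K=\{k\}$, where $2\le k<\infty$. Let $\C$ be a nonempty symmetric class whose restriction to the menus inside some finite $X_0\subseteq X$ is not full. Then every onto rule is a relabelled monarchy, and it is a monarchy if it is unanimous or $k\ge5$.
\end{conclusion}

\begin{proof}
Let $X'\supseteq X_0$ be finite, and let $\C'$ be the restriction of $\C$ to the menus inside $X'$. Rules for $\C$ restrict to rules for $\C'$, and $\C'$ is symmetric and not full. By \ref{main} it suffices to show that no such $\C'$ is affine.

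Suppose that $\C'$ is affine, so $k\le4$. By Ramsey's theorem and symmetry, there is $j\le k$ such that, for every linear order on $X'$, the function which chooses the $j$-th smallest element belongs to $\C'$.

Fix a menu $Y=\{a,b\}\cup W$ inside $X'$. Order $X'$ by assigning distinct real numbers to its points. Give $a,b$ the values $0,1$ in either order. Give each $w\in W$ one of two fixed values, one below $0$ and one above $1$. Give the remaining points fixed values above $1$. Take the alternating sum of the resulting $2^{k-1}$ members of $\C'$ over these binary choices. It is a translation which preserves $\C'$. It vanishes at every menu other than $Y$, since such a menu is unaffected by one of the choices. At $Y$ it equals
\[\pm\Bigl(\tbinom{k-2}{j-1}+\tbinom{k-2}{j-2}\Bigr)(a-b)=\pm\tbinom{k-1}{j-1}(a-b),\]
which is nonzero for $k=2,3,4$. The conjugates of this translation generate all translations. So $\C'$ is full, a contradiction.
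\end{proof}

\begin{thebibliography}{Post}

\bibitem[Ar]{Ar} K. J. Arrow, A difficulty in the concept of social welfare, \emph{J. Political Economy} 58 (1950), 328--346.

\bibitem[BP]{BP} K. A. Baker and A. F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \emph{Math. Z.} 143 (1975), 165--174.

\bibitem[DH1]{DH1} E. Dokow and R. Holzman, Aggregation of binary evaluations, \emph{J. Economic Theory} 145 (2010), 495--511.

\bibitem[DH2]{DH2} E. Dokow and R. Holzman, Aggregation of non-binary evaluations, \emph{Adv. in Appl. Math.} 45 (2010), 487--504.

\bibitem[Fi]{Fi} Y. Filmus, Aggregation of evaluations without unanimity, arXiv:2502.20428.

\bibitem[FV]{FV} R. Freese and M. Valeriote, On the complexity of some Maltsev conditions, \emph{Internat. J. Algebra Comput.} 19 (2009), 41--77.

\bibitem[KLP]{KLP} \'A. Kunos, B. Larose and D. E. Pazmi\~no Pullas, S\l upecki digraphs, arXiv:2407.18167.

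\bibitem[Mc]{Mc} R. McKenzie, Narrowness implies uniformity, \emph{Algebra Universalis} 15 (1982), 67--85.

\bibitem[Po1]{Po1} N. L. Polyakov, Functional Galois connections and a classification of symmetric conservative clones with a finite carrier, arXiv:1810.02945.

\bibitem[Po2]{Po2} N. L. Polyakov, What aggregation rules can be classified as logical concepts?, arXiv:2604.01260.

\bibitem[PS]{PS} N. L. Polyakov and M. V. Shamolin, On a generalization of Arrow's impossibility theorem, \emph{Doklady Math.} 89 (2014), 290--292.

\bibitem[Post]{Post} E. L. Post, \emph{The two-valued iterative systems of mathematical logic}, Annals of Math. Studies 5, Princeton University Press, 1941.

\bibitem[Sh]{Sh} S. Shelah, On the Arrow property, \emph{Adv. in Appl. Math.} 34 (2005), 217--251. Section numbers refer to arXiv:math/0112213.

\bibitem[SX]{SX} M. Szegedy and Y. Xu, Impossibility theorems and the universal algebraic toolkit, arXiv:1506.01315.

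\bibitem[Sz]{Sz} \'A. Szendrei, Simple surjective algebras having no proper subalgebras, \emph{J. Austral. Math. Soc. Ser. A} 48 (1990), 434--454.

\bibitem[Wi]{Wi} R. Wilson, Social choice theory without the Pareto principle, \emph{J. Economic Theory} 5 (1972), 478--486.

\end{thebibliography}

\end{document}
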